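\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{nonsec}[equation]{}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Hh}{\widehat{H}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On moduli of annuli in metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric surface of locally finite area is shown to be reciprocal, and hence quasiconformally equivalent to a Riemannian surface, if and only if the product of the two conjugate moduli of its annuli is bounded. This solves a problem of Ntalampekos \cite[Problem 5.11]{n}. Moreover, the best bound for annuli equals the best bound for quadrilaterals. For a surface without boundary it is $1$ exactly when there is a conformal parametrization.
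\end{abstract}

\maketitle

\section{Introduction}

The notion of reciprocity goes back to the work of Rajala \cite{r} on quasiconformal uniformization. By a \emph{metric surface} we mean a metric space $X$ which is homeomorphic to a connected $2$-manifold, possibly with boundary, and has locally finite Hausdorff measure $\Ha^2$. A \emph{quadrilateral} $Q\subset X$ is a closed topological disk with four marked boundary points. Let $\Gamma(Q)$ and $\Gamma^*(Q)$ be the two families of curves in $Q$ that join opposite sides, and let $M$ denote the conformal modulus. The surface $X$ is \emph{reciprocal} if, for some $\kappa\geq1$,
\begin{equation}\label{rec1}
 \kappa^{-1}\leq M(\Gamma(Q))\,M(\Gamma^*(Q))\leq\kappa
\end{equation}
for all quadrilaterals $Q$, and if for all $x\in X$ and $R>0$ the families $\Gamma_{x,r,R}$ of curves joining $\overline B(x,r)$ to $X\setminus B(x,R)$ satisfy
\begin{equation}\label{rec2}
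 \lim_{r\to0}M(\Gamma_{x,r,R})=0.
\end{equation}

Rajala proved that a metric surface homeomorphic to $\R^2$ is reciprocal if and only if it is quasiconformally equivalent to a plane domain. Ikonen \cite{i} and Ntalampekos and Romney \cite{nr} extended this to general surfaces. Much of the definition has turned out to be redundant. The lower bound in \eqref{rec1} holds on every metric surface \cite{rr}, with the sharp constant $\pi^2/16$ \cite{ep}, and \eqref{rec2} follows from the upper bound \cite[Theorem 1.8]{nr}. Thus reciprocity is the finiteness of
$$
 \kappa_Q(X)=\sup_Q M(\Gamma(Q))\,M(\Gamma^*(Q)).
$$
Condition \eqref{rec2} alone does not imply reciprocity \cite[Proposition 1.11]{nr}.

In the classical theory, rings serve as well as quadrilaterals. An \emph{annulus} $A\subset X$ is a set homeomorphic to $S^1\times[0,1]$. Let $\Gamma(A)$ consist of the curves in $A$ joining its two boundary components, and $\Gamma^*(A)$ of the closed curves in $A$ that are not null-homotopic in $A$. Put
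$$
 \kappa_A(X)=\sup_A M(\Gamma(A))\,M(\Gamma^*(A)).
$$
On a Riemannian surface each of these products equals $1$. Ntalampekos \cite[Problem 5.11]{n} posed the problem of characterizing reciprocal surfaces by annuli in place of quadrilaterals.

We solve this problem for surfaces with or without boundary. In fact a local bound for the smaller of the two moduli is enough. We also compare the two constants exactly.

\begin{theorem}\label{main1}
For a metric surface $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is reciprocal.
\item $\kappa_A(X)<\infty$.
\item For each point of $X$ there are a neighborhood and a number $m<\infty$ such that every annulus $A$ in this neighborhood satisfies
\begin{equation}\label{minbound}
 \min\{M(\Gamma(A)),\,M(\Gamma^*(A))\}\leq m.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Every metric surface $X$ satisfies $\kappa_A(X)=\kappa_Q(X)$, and the set of values taken by this constant is $[1,\pi^2/4]\cup\{\infty\}$. If $X$ has no boundary, then $\kappa_A(X)=1$ if and only if there is a homeomorphism of a smooth Riemannian surface onto $X$ which preserves the modulus of every curve family.
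\end{theorem}

The proof of Theorem \ref{main1} follows the scheme used for quadrilaterals by Meier and Wenger \cite{mw} and in \cite{nr}. One takes a weakly quasiconformal parametrization, proves that it is injective, and then proves the reverse modulus inequality. The new part is the construction of annuli with both moduli large when either step fails. The boundary needs its own argument, since a surface with reciprocal interior need not be reciprocal \cite{i2}. The upper bound $\pi^2/4$ for reciprocal surfaces in Theorem \ref{main2} is the one given by Romney's sharp parametrization theorem \cite{ro}.

\section{Notation and preliminaries}

For a surface $Y$, the symbols $\inte Y$ and $\partial Y$ denote the manifold interior and boundary. We write $H=\{z\in\C:\im z\geq0\}$ and $\Hh=H\cup\{\infty\}$. For $a\in H$ and $r>0$ let
\begin{gather*}
 D(a,r)=\{z\in H:|z-a|\leq r\},\qquad O(a,r)=\{z\in \Hh:|z-a|\geq r\},\\
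 \sigma(a,r)=\{z\in H:|z-a|=r\}.
\end{gather*}
The set $\sigma(a,r)$ is a circle or a circular arc, and we also regard it as a curve. Let $\Delta(a,r)$ be the family of curves in $D(a,2r)$ joining $\sigma(a,r)$ to $\sigma(a,2r)$. The area of a plane set $F$ is $|F|$, and $\Ha^2$ is normalized to agree with it.

Curves are defined on compact intervals. A Borel function $\rho:X\to[0,\infty]$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\geq1$ for all rectifiable $\gamma\in\Gamma$. The modulus $M(\Gamma)$ is the infimum of $\int\rho^2\,d\Ha^2$ over such $\rho$. The moduli in the definitions of $\kappa_Q$ and $\kappa_A$ are finite, because the curves of each family lie in a compact set and have diameters bounded from below. A homeomorphism $h$ is \emph{quasiconformal} if
$$
 K^{-1}M(\Gamma)\leq M(h\Gamma)\leq KM(\Gamma)
$$
for some $K$ and all $\Gamma$. Riemannian surfaces are reciprocal, and quasiconformal maps preserve reciprocity. See \cite{hkst} for the basic properties of the modulus, Fuglede's lemma, and the Sobolev spaces $N^{1,2}$.

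A continuous surjection between compact spaces is \emph{monotone} if its fibers are connected. In that case the preimage of every continuum is a continuum. We need two results of Ntalampekos and Romney.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6]{nr}}]\label{NR}
\leavevmode
\begin{enumerate}
\item If a metric surface $Y$ is homeomorphic to a closed disk, then there is a monotone map $h:\Hh\to Y$ such that $M(\Gamma)\leq\frac4\pi M(h\Gamma)$ for every curve family $\Gamma$ in $H$.
\item If every point of a metric surface $X$ has a reciprocal open neighborhood, then there is a quasiconformal homeomorphism of a Riemannian surface onto $X$.
\end{enumerate}
\end{theorem}

By a theorem of Youngs \cite{y}, the map $h$ in (1) is a uniform limit of homeomorphisms $\Hh\to Y$. In particular $h(\partial\Hh)=\partial Y$. The circles of radii $s\in(r,R)$ about a point have modulus $(2\pi)^{-1}\log(R/r)$, and passing to subarcs does not decrease the modulus. Hence
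\begin{equation}\label{circles}
 M\big(\{h\circ\sigma(a,s):r<s<R\}\big)\geq\frac18\log\frac Rr .
\end{equation}

Finally, let $N$ be a norm on $\R^2$ with closed unit ball $B$. The number
$$
 k(N)=\frac{\pi}{|B|}\max_{v,w\in B}|\det(v,w)|
$$
is invariant under linear changes of coordinates. The parallelogram with vertices $\pm v,\pm w$ has area $2|\det(v,w)|$, so $k(N)\leq\pi/2$. Conversely, the area of a convex quadrangle is half the absolute value of the determinant of its diagonals. Thus no such quadrangle in $B$ has area larger than $2k(N)|B|/\pi$. Sas \cite{s} proved that the largest convex quadrangle in a plane convex body $B$ has area at least $2|B|/\pi$, with equality only for ellipses. Therefore
\begin{equation}\label{sas}
 1\leq k(N)\leq\pi/2,\qquad\text{and $k(N)=1$ if and only if $B$ is an ellipse.}
\end{equation}

\section{Proofs of the theorems}

In the first three results below, $Y$ is a metric surface homeomorphic to a closed disk, all annuli in $Y$ satisfy \eqref{minbound}, and $h:\Hh\to Y$ is given by Theorem \ref{NR}(1). We fix $\Lambda\geq4$, depending only on $m$, with
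\begin{equation}\label{Lambda}
 \tfrac18\log\Lambda>4m .
\end{equation}

\begin{lemma}\label{thin}
For $a\in H$ and $r>0$, the compact set $T=h(D(a,r/2))\cap h(O(a,r))$ is totally disconnected, and $\inte Y\setminus T$ is connected.
\end{lemma}

\begin{proof}
The fibers of $h$ are connected, so $T\subset h(\sigma(a,s))$ for every $s\in(r/2,r)$. By \eqref{circles} these curves form a family of positive modulus. One of them is therefore rectifiable, which gives $\Ha^2(T)=0$. If $\Ha^1(T)$ were positive, the function equal to $\infty$ on $T$ and to $0$ elsewhere would be admissible for the family, and the modulus would vanish. Hence $\Ha^1(T)=0$, and $T$ is totally disconnected. A closed set of topological dimension zero does not separate an open disk.
\end{proof}

\begin{proposition}\label{inj}
The map $h$ is a homeomorphism.
\end{proposition}

\begin{proof}
Suppose that some fiber $E=h^{-1}(p)$ has more than one point. There are two cases.
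\begin{itemize}
\item[(I)] We can choose $E$ so that it meets the open half-plane. As $h$ is not constant, the topological boundary of $E$ then contains a point $a$ with $\im a>0$.
\item[(II)] All fibers that meet the open half-plane are points. Then $E$ contains an interval of $\R$, and we let $a$ be its midpoint.
\end{itemize}
In both cases $h$ is not constant in any neighborhood of $a$. Write $\sigma_s=\sigma(a,s)$. Choose $r_0>0$ so small that $E\not\subset D(a,r_0)$ and $h(D(a,r_0))\neq Y$. Require also that $r_0<\im a$ in case (I), and that $[a-r_0,a+r_0]\subset E$ in case (II). Then $h\circ\sigma_s$ is a closed curve through $p$ for every $s<r_0$.

We construct an annulus $A=U\setminus\inte V$ which violates \eqref{minbound}. Three ranges of $s$ will supply curves from $p$ to $\partial U$, curves from $p$ to $V$, and curves around $V$.

\emph{The outer boundary.} If $p\in\partial Y$, put $U=Y$. If $p\in\inte Y$, we are in case (I). We then choose a closed topological disk $U\subset\inte Y$ with $p\in\inte U$, so small that it does not contain $h(D(a,r_0/\Lambda))$. The continuum $h^{-1}(Y\setminus\inte U)$ contains $\partial\Hh$ and meets $D(a,r_0/\Lambda)$. Thus it meets $\sigma_s$ for $r_0/\Lambda<s<r_0$. By \eqref{circles} and \eqref{Lambda}, the family $\Gamma_1$ of curves in $Y$ joining $p$ to $\partial U$ satisfies
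\begin{equation}\label{G1}
 M(\Gamma_1)>4m .
\end{equation}
This also holds when $p\in\partial Y$, since $\Gamma_1$ then contains a constant curve.

\emph{The inner boundary.} Choose $r<r_0/\Lambda$ with $h(D(a,\Lambda r))\subset U$, and let $T$ be the set of Lemma \ref{thin}. The image of $\{z:|z-a|<r/(2\Lambda),\ \im z>0\}$ is connected and is not a point. So this set contains a point $z_1$ with $y_1=h(z_1)\notin T$. The fiber of $y_1$ lies in $D(a,r)$, and in case (II) it equals $\{z_1\}$. In either case it misses $\partial\Hh$, so $y_1\in\inte Y$.

Take $y_2\in\inte Y\setminus h(D(a,r_0))$. By Lemma \ref{thin} there is an arc from $y_1$ to $y_2$ in $\inte Y\setminus T$. Its preimage is connected and hence meets $\sigma_{r/2}$. Let $\alpha$ be the subarc, possibly a point, from $y_1$ to the first point of $h(\sigma_{r/2})$. The preimage of any proper initial subarc of $\alpha$ is connected, contains $z_1$, and misses $\sigma_{r/2}$. It follows that $\alpha\subset h(D(a,r/2))$. Since $\alpha$ misses $T$, it lies in the open set
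$$
 W=\inte Y\setminus h(O(a,r)).
$$
We have $W\subset h(D(a,r))\subset U$, and so $W\subset\inte U$. Choose a closed topological disk $V\subset W$ with $\alpha\subset\inte V$. The continuum $h^{-1}(\alpha)$ meets $\sigma_s$ for $r/(2\Lambda)<s<r/2$. Therefore the family $\Gamma_2$ of curves in $Y$ joining $V$ to $p$ satisfies
\begin{equation}\label{G2}
 M(\Gamma_2)>4m .
\end{equation}

\emph{The moduli of $A=U\setminus\inte V$.} A curve of $\Gamma_2$ followed by a curve of $\Gamma_1$ has a subcurve in $\Gamma(A)$. So if $\rho$ is admissible for $\Gamma(A)$, then $2\rho$ is admissible for $\Gamma_1$ or for $\Gamma_2$. By \eqref{G1} and \eqref{G2}, $M(\Gamma(A))>m$.

For $r<s<\Lambda r$ the closed curve $h\circ\sigma_s$ lies in $U\setminus W\subset A$. Up to a constant piece in case (II), it is the image of the Jordan curve $J_s$ bounding $D(a,s)$, and $J_s$ surrounds $z_1$. Identify $Y$ topologically with the closed unit disk, and let $h_n:\Hh\to Y$ be homeomorphisms converging uniformly to $h$. The curve $h_n\circ J_s$ has winding number $\pm1$ about $h_n(z_1)$. As $y_1\notin h(J_s)$, the curve $h\circ\sigma_s$ has winding number $\pm1$ about $y_1\in\inte V$. Hence it belongs to $\Gamma^*(A)$, and \eqref{circles} gives $M(\Gamma^*(A))>m$. This contradicts \eqref{minbound}.
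\end{proof}

\begin{proposition}\label{rings}
There is a constant $C=C(m)$ such that $M(h\Delta(z,r))\leq C$ for all $z\in H$ and $r>0$.
\end{proposition}

\begin{proof}
After composing $h$ with a dilation we may take $r=1$. Put
$$
 t=\frac1{24\Lambda},\qquad \varepsilon=\frac t{2\Lambda},\qquad S=\{w\in H:\im w\leq\varepsilon\}.
$$
Every curve of $\Delta(z,1)$ has diameter at least $1$.

\emph{Curves not contained in $S$.} Let $\im w\geq\varepsilon$. By Proposition \ref{inj}, the set
$$
 A_w=h\big(\{\zeta:\varepsilon/(2\Lambda)\leq|\zeta-w|\leq\varepsilon/2\}\big)
$$
is an annulus. We have $M(\Gamma^*(A_w))>m$ by \eqref{circles}, and therefore $M(\Gamma(A_w))\leq m$. Cover $D(z,2)\setminus S$ by at most $n(\Lambda)$ disks of radius $\varepsilon/(2\Lambda)$ with centers $w$ in this set. If $\gamma\in\Delta(z,1)$ is not contained in $S$, then $h\circ\gamma$ has a subcurve in one of the corresponding families $\Gamma(A_w)$. The images of these curves thus have modulus at most $n(\Lambda)m$.

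\emph{Curves contained in $S$.} For $x\in\R$ let $\Gamma_x$ be the family of curves in $S$ whose projection to $\R$ covers $[x-\frac18,x+\frac18]$. A curve of $\Delta(z,1)$ which lies in $S$ has a projection of length at least $\frac12$. It therefore belongs to $\Gamma_x$ for one of the at most $33$ points $x\in\frac18\mathbb Z$ with $|x-\re z|\leq2$. It remains to bound $M(h\Gamma_x)$.

Let $B$ be the open disk with center $c=x+i(t+2\varepsilon)$ and radius $t$. It misses $S$ and lies in $D(x,3t)$. Consider the annulus $A=h(\Hh\setminus B)$. The semicircles $\sigma(x,s)$ with $2\varepsilon<s<t=2\Lambda\varepsilon$ meet both $\R$ and $B$. So $M(\Gamma(A))>m$ by \eqref{circles}, and hence $M(\Gamma^*(A))\leq m$. By \eqref{Lambda} there is a function $\rho$, admissible for $\Gamma^*(A)$, with
\begin{equation}\label{small}
 \int(2\rho)^2\,d\Ha^2<\tfrac18\log\Lambda .
\end{equation}
Compare this with \eqref{circles} for the radii $3t<s<3\Lambda t=\frac18$. We find such an $s$ for which $h\circ\sigma(x,s)$ is rectifiable and has $\rho$-length less than $\frac12$.

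Every $\gamma\in\Gamma_x$ meets $\sigma(x,s)$ at a point with real part less than $x$ and at a point with real part greater than $x$. The parts of $\gamma$ and $\sigma(x,s)$ between these points form a closed curve in $H\setminus B$. This curve crosses the upward vertical ray from $c$ exactly once, so its image belongs to $\Gamma^*(A)$. Consequently $h\circ\gamma$, if rectifiable, has $\rho$-length at least $\frac12$. Now \eqref{small} gives $M(h\Gamma_x)\leq\frac18\log\Lambda$.
\end{proof}

The passage from round rings to arbitrary curve families is a special case of a theorem of Williams \cite[Theorem 1.2]{w}. We include a proof of the version that we use.

\begin{lemma}\label{williams}
Let $h$ be a topological embedding of $D(z_0,2R)$ into a metric surface, and put $D_0=D(z_0,R)$. Suppose that $M(h\Delta(z,r))\leq C$ for $z\in D_0$ and $0<r<R/2$. Then $M(h\Gamma)\leq C'M(\Gamma)$ for all curve families $\Gamma$ in $D_0$, where $C'$ depends only on $C$.
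\end{lemma}

\begin{proof}
Fix $r<R/2$ and a maximal $r/2$-separated set $\{z_j\}\subset D_0$. Choose $\rho_j$ admissible for $h\Delta(z_j,r)$ and vanishing outside $h(D(z_j,2r))$, with $\int\rho_j^2\,d\Ha^2\leq 2C$. Put $G_r=3r\sum_j\rho_j$.

Let $\gamma$ be a curve in $D_0$ from $\zeta$ to $\zeta'$ with $h\circ\gamma$ rectifiable. Divide $\gamma$ successively at the first point at distance $3r$ from the previous division point. Every piece except possibly the last contains a curve of some $\Delta(z_j,r)$. Hence
\begin{equation}\label{discrete}
 |\zeta-\zeta'|\leq\int_{h\circ\gamma}G_r\,ds+3r .
\end{equation}
The sets $D(z_j,2r)$ have bounded overlap, and the open disks of radius $r/4$ about the points $z_j$ are disjoint. So for compact $F\subset D_0$,
$$
 \int_{h(F)}G_r^2\,d\Ha^2\leq C'\,\big|\{\zeta\in\C:\operatorname{dist}(\zeta,F)\leq3r\}\big| .
$$
Along a sequence $r\to0$, the functions $G_r$ converge weakly in $L^2(h(D_0))$ to a Borel function $G\geq0$. It satisfies
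\begin{equation}\label{energy}
 \int_{h(F)}G^2\,d\Ha^2\leq C'|F|
\end{equation}
for all compact, and hence all Borel, sets $F\subset D_0$.

By the lemmas of Mazur and Fuglede, \eqref{discrete} holds with $G$ in place of $G_r$ and without the term $3r$ on all subcurves of almost every curve in $h(D_0)$. So along almost every curve, parametrized by arc length, $h^{-1}$ is absolutely continuous with speed at most $G$. If $\rho$ is admissible for $\Gamma$, then $(\rho\circ h^{-1})G$ is therefore admissible for $h\Gamma$ outside a family of modulus zero. By \eqref{energy}, the integral of its square is at most $C'\int\rho^2$.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{main1}.}
If (1) holds, then $X$ is a $K$-quasiconformal image of a Riemannian surface by Theorem \ref{NR}(2), and so $\kappa_A(X)\leq K^2$. Condition (2) gives (3) with $m=\kappa_A(X)^{1/2}$.

Assume (3) and let $x\in X$. Choose a neighborhood $Y$ of $x$ which is a closed topological disk and in which \eqref{minbound} holds. The map $h:\Hh\to Y$ of Theorem \ref{NR}(1) is a homeomorphism by Proposition \ref{inj}. After a M\"obius transformation of $\Hh$ we have $x=h(z_0)$ with $z_0\neq\infty$. By Proposition \ref{rings} and Lemma \ref{williams}, $h$ is quasiconformal on $D(z_0,1)$. Thus $x$ has an open neighborhood which is quasiconformally equivalent to a disk or a half-disk, and is therefore reciprocal. By Theorem \ref{NR}(2), $X$ is a quasiconformal image of a Riemannian surface, and (1) follows. \hfill$\Box$
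\end{nonsec}

\begin{remark}
If $X$ has no boundary, Theorem \ref{main1} remains true when $\Gamma^*(A)$ is replaced by the smaller family of its curves that lie in $\inte A$. Indeed, for $p\in\inte Y$ we can choose $r$ in the proof of Proposition \ref{inj} so that $h(D(a,\Lambda r))\subset\inte U$, and then only such curves occur. Thus $h$ is injective on the open set $h^{-1}(\inte Y)$. For small rings in this set the first half of the proof of Proposition \ref{rings} suffices, and it too uses only such curves. Lemma \ref{williams} applies as before.
\end{remark}

To compute the constants we describe the modulus on a reciprocal surface by a field of norms. For a Borel field of norms $N_z$ on a Riemannian surface $Z$, put
$$
 M_N(\Gamma)=\inf\int_Z\rho^2\,d\Ha^2 ,
$$
where $\rho\geq0$ is required to satisfy $\int\rho(\gamma)N_\gamma(\gamma')\,dt\geq1$ for all rectifiable $\gamma\in\Gamma$, parametrized by arc length. The next lemma is essentially known, see \cite{r,i}.

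\begin{lemma}\label{finsler}
Let $h$ be a quasiconformal homeomorphism of a Riemannian surface $Z$, or of a closed rectangle, onto a metric surface. Then there is a Borel field of norms $N_z$, uniformly comparable to the Riemannian norm and with unit balls of area $\pi$, such that $M(h\Gamma)=M_N(\Gamma)$ for all $\Gamma$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{w}, both $h$ and $h^{-1}$ belong to $N^{1,2}_{\rm loc}$, and the square of the minimal weak upper gradient of $h$ is at most $K$ times the volume derivative of $h$. We use the following facts about Sobolev maps into metric spaces, see \cite[Section 3]{lw}. At almost every $z$, the map $h$ has an approximate metric differential, which is a seminorm $q_z$. For almost every $\gamma$, the curve $h\circ\gamma$ is absolutely continuous with speed $q_\gamma(\gamma')$. There is a null set $Z_0$ such that
$$
 \Ha^2(h(F))=\int_FJ\,d\Ha^2,\qquad J(z)=\pi/|\{q_z\leq1\}|,
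$$
for all Borel sets $F\subset Z\setminus Z_0$.

Let $q^+$ and $q^-$ be the maximum and minimum of $q_z$ on unit vectors. Then $(q^+)^2\leq KJ\leq K\frac\pi2q^+q^-$ almost everywhere. So $q_z$ is either zero or a norm of bounded eccentricity. Since $h^{-1}$ is absolutely continuous on almost every curve, and $h$ preserves families of modulus zero in both directions, almost every curve in $Z$ has zero length in $\{z:q_z=0\}$. This set therefore has area zero. Almost every curve also has zero length in $Z_0$. Put $N=J^{-1/2}q$ almost everywhere. The substitution $\rho\mapsto J^{1/2}\,\rho\circ h$ now gives $M(h\Gamma)=M_N(\Gamma)$.
\end{proof}

\begin{lemma}\label{lower}
If, in Lemma \ref{finsler}, the image of $h$ is contained in a metric surface $X$, then
$$
 k(N_z)^2\leq\min\{\kappa_A(X),\kappa_Q(X)\}\qquad\text{for almost every }z.
$$
\end{lemma}

\begin{proof}
Using isothermal coordinates, we may assume that $Z$ is a plane domain. Let $z$ be a point of approximate continuity of $N$. Choose $v,w$ with $N_z(v)=N_z(w)=1$ and $|\det(v,w)|=k=k(N_z)$. Put
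$$
 L_t(\xi,\eta)=z+t(\xi v+\eta w),\qquad \varphi(\zeta)=\max\{N_\zeta(v),N_\zeta(w)\}.
$$
Let $G\subset\R^2$ be compact. Let $\Gamma=\{\gamma_\tau:0<\tau<b\}$ be a family of curves in $G$ made of horizontal and vertical segments, such that $\int_0^b\int_{\gamma_\tau}f\,ds\,d\tau\leq\int_Gf$ for all Borel $f\geq0$. If $\rho$ is admissible for $M_N(L_t\Gamma)$, then
$$
 b^2\leq\Big(t\int_G(\rho\varphi)\circ L_t\Big)^2\leq\frac1k\int\rho^2\cdot\int_G\varphi^2\circ L_t .
$$
The last integral tends to $|G|$ as $t\to0$, since $\varphi$ is bounded and has approximate limit $1$ at $z$. Thus
$$
 \liminf_{t\to0}M(hL_t\Gamma)\geq kb^2/|G| .
$$

Take for $G$ the unit square, with its horizontal and its vertical segments. Then $b=|G|=1$ for both families, and so $\kappa_Q(X)\geq k^2$.

Next take $G=\{1\leq\max(|\xi|,|\eta|)\leq1+\delta\}$, which has area $8\delta+4\delta^2$. The segments of length $\delta$ perpendicular to the four inner sides form a family with $b=8$. The boundaries of the concentric squares form a family with $b=\delta$. The annuli $h(L_tG)$ therefore give
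$$
 \kappa_A(X)\geq\frac{64\,\delta^2k^2}{(8\delta+4\delta^2)^2},
$$
and the right-hand side tends to $k^2$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{upper}
Let $P$ be the rectangle $[0,\ell]\times[0,1]$ or the cylinder $[0,\ell]\times(\R/\mathbb Z)$, and let $N$ be a field of norms on $P$ as in Lemma \ref{finsler}. Then
$$
 M_N(\Gamma(P))\,M_N(\Gamma^*(P))\leq k^2,\qquad k=\esssup_{z\in P}k(N_z).
$$
\end{lemma}

\begin{proof}
Let $\Gamma(P)$ be the family joining the ends $x=0$ and $x=\ell$. Denote the dual norms by $N^*$, and equip the square integrable $1$-forms on $P$ with the norm $\|\omega\|=(\int_PN^*(\omega)^2)^{1/2}$. This is equivalent to the $L^2$ norm. Let $\mathcal U$ be the space of differentials of smooth functions on $P$ which vanish on both ends, and let $d_0>0$ be the distance from $dx/\ell$ to $\mathcal U$. For $\omega\in dx/\ell+\mathcal U$, the function $N^*(\omega)$ is admissible for $\Gamma(P)$. Hence
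\begin{equation}\label{primal}
 M_N(\Gamma(P))\leq d_0^2 .
\end{equation}

By the Hahn--Banach theorem there is a square integrable $1$-form $\beta$ such that the functional $\omega\mapsto\int_P\omega\wedge\beta$ has norm $1/d_0$, vanishes on $\mathcal U$, and takes the value $1$ at $dx/\ell$. Testing with compactly supported functions shows that $\beta$ is weakly closed. For the rectangle, the remaining elements of $\mathcal U$ show that a primitive of $\beta$ has constant trace on each horizontal side. So in both cases $\beta=c\,dy+du$ with $u\in W^{1,2}(P)$, and for the rectangle $u$ vanishes on the horizontal sides. Since $\int_Pdx\wedge du=0$, we have $c=1$. Approximate $u$ in $W^{1,2}$ by smooth functions $u_n$ with the same boundary condition. Each $N^*(dy+du_n)$ is admissible for $\Gamma^*(P)$, and therefore
\begin{equation}\label{dual}
 M_N(\Gamma^*(P))\leq\|\beta\|^2 .
\end{equation}

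Define the vector field $V$ by $\beta(w)=\det(V,w)$. Then $\omega\wedge\beta=\omega(V)\,dx\wedge dy$ for every $\omega$, and $N^*(\beta)\leq kN(V)$ almost everywhere by the definition of $k$. Choose a measurable form $\omega$ with $N^*(\omega)=N^*(\beta)$ and $\omega(V)=N^*(\beta)N(V)$. Then
$$
 \frac{\|\beta\|^2}{k}\leq\int_P\omega\wedge\beta\leq\frac{\|\omega\|}{d_0}=\frac{\|\beta\|}{d_0}.
$$
So $\|\beta\|\leq k/d_0$, and the lemma follows from \eqref{primal} and \eqref{dual}.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{main2}.}
If $X$ is not reciprocal, then $\kappa_A(X)=\infty$ by Theorem \ref{main1} and $\kappa_Q(X)=\infty$ by \cite[Theorem 1.8]{nr}. Such surfaces exist by \cite[Proposition 1.11]{nr}.

Let $X$ be reciprocal, and let $P'$ be a quadrilateral or an annulus in $X$. Then $P'$ is itself a metric surface with $\kappa_A(P')\leq\kappa_A(X)<\infty$. It is reciprocal by Theorem \ref{main1}. By Theorem \ref{NR}(2) and classical uniformization, there is a quasiconformal homeomorphism of a rectangle or a cylinder $P$ onto $P'$, which in the first case takes the vertices to the marked points. Let $N$ be its field of norms. Lemmas \ref{finsler}, \ref{lower} and \ref{upper} give
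\begin{equation}\label{chain}
 M(\Gamma(P'))\,M(\Gamma^*(P'))\leq\esssup_{z\in P}k(N_z)^2\leq\min\{\kappa_A(X),\kappa_Q(X)\}.
\end{equation}
Taking the supremum over all $P'$, we obtain $\kappa_A(X)=\kappa_Q(X)$. By \eqref{sas} and \eqref{chain}, this number lies in $[1,\pi^2/4]$.

If $X$ is the plane with a norm $N_0$, then almost every $N_z$ in \eqref{chain} is a linear image of $N_0$. Hence $\kappa_A(X)=k(N_0)^2$. For the $\ell^p$ norms with $1\leq p\leq2$, this varies continuously from $\pi^2/4$ to $1$. So all the stated values occur.

Finally, let $X$ have no boundary. If a homeomorphism of a Riemannian surface onto $X$ preserves all moduli, then $\kappa_A(X)=1$. Conversely, suppose that $\kappa_A(X)=1$. By Theorems \ref{main1} and \ref{NR}(2), there is a quasiconformal homeomorphism $h$ of a Riemannian surface $Z$ onto $X$. By Lemma \ref{lower} and \eqref{sas}, almost every unit ball of its field of norms $N$ is an ellipse. These ellipses have bounded eccentricity. The measurable Riemann mapping theorem provides quasiconformal charts on $Z$ in which almost all of them are round. The transition maps between these charts are conformal or anticonformal, so they define a new smooth conformal structure on $Z$. For any Riemannian metric in this conformal class, the modulus of a curve family $\Gamma$ equals $M_N(\Gamma)=M(h\Gamma)$. Thus $h$ is the required homeomorphism. \hfill$\Box$
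\end{nonsec}

\end{document}
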